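# A theory of dimension for 2-C\*-categories with arbitrary centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longo and Roberts constructed an additive and multiplicative dimension for tensor C\*-categories with simple unit and characterized it by minimality. Giorgetti and Longo extended this to finite-dimensional centres. We remove every hypothesis on the centres. The dimension becomes a bounded operator between the $L^2$-spaces of the centres. It is additive and multiplicative, and its squared norm is the minimal index. In the W\*-case we also construct functorial solutions of the conjugate equations and an operator-valued trace. Examples show which parts of the finite-dimensional theory cannot be extended. One of them is a connected finite-index inclusion with no conditional expectation of scalar index.

## 1. Introduction

Let $\mathcal T$ be a strict 2-C\*-category [LR, §7]. A tensor C\*-category is the case of one object. We assume, as we may by [LR, Appendix], that $\mathcal T$ has finite direct sums and subobjects. The *centre* of an object $A$ is the commutative C\*-algebra $Z_A=\operatorname{End}(\iota_A)=C(\Omega_A)$.

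A 1-arrow $\rho:A\to B$ is *dualizable* if there are $\bar\rho:B\to A$, $R\in(\iota_A,\bar\rho\rho)$ and $\bar R\in(\iota_B,\rho\bar\rho)$ with
$$(\bar R^*\otimes1_\rho)(1_\rho\otimes R)=1_\rho,\qquad (R^*\otimes 1_{\bar\rho})(1_{\bar\rho}\otimes\bar R)=1_{\bar\rho}.$$
We call $(R,\bar R)$ a *solution*. It defines positive maps from $\operatorname{End}(\rho)$ to $Z_A$ and $Z_B$:
$$\varphi(T)=R^*(1_{\bar\rho}\otimes T)R,\qquad \psi(T)=\bar R^*(T\otimes1_{\bar\rho})\bar R .$$

### Previously known results

* **Simple units.** Longo and Roberts [LR, §3] proved that $d(\rho)=\min\|R\|\|\bar R\|$ is additive and multiplicative, comes from a trace, and obeys Jones' restriction. In [LR, §7] they pose the task of removing the simplicity assumption.
* **Finite-dimensional centres.** Giorgetti and Longo [GL] proved that a matrix dimension is additive and multiplicative and has norm $\min\|R\|\|\bar R\|$. They characterized the minimizers by a sphericality condition. Related results for von Neumann algebras are in [Ha, Te, BDH].
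* **Infinite-dimensional centres.** Zito [Zi] described the 2-arrows as sections of bundles and obtained standard solutions under additional hypotheses. For inclusions of von Neumann algebras, Jolissaint [Jo] proved that minimal expectations exist. Fidaleo and Isola [FI] studied atomic centres, where they need not be unique.

The general theory was left open in [GL]. Giorgetti asks for a categorical theory for infinite atomic centres, and for a substitute for the matrix dimension for diffuse centres [G1, Problems 4.2, 4.3]. Giorgetti and Yuan [GY, §2.1] record that a functorial or optimal notion of standard solution beyond finite-dimensional centres "is yet to be established".

### New results

We work in either of two settings.

* **(C\*)** $\mathcal T$ is arbitrary, $H_A=L^2(Z_A^{**})$, and *functional* means positive functional.
* **(W\*)** $\mathcal T$ is a 2-W\*-category, that is, the spaces of 2-arrows have preduals and $\otimes$ is separately normal. Here $H_A=L^2(Z_A)$, and *functional* means normal positive functional.

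The symbol $L^2$ denotes the standard form. For $L^\infty(X,m)$ this is $L^2(X,m)$, and a functional $\mu$ is represented by the vector $\sqrt\mu=(d\mu/dm)^{1/2}$. These vectors form the positive cone of $H_A$ and span $H_A$.

**Theorem A.** *In either setting, for every dualizable $\rho:A\to B$ there is a unique bounded operator $D_\rho:H_A\to H_B$ such that, for all functionals $\mu$ on $Z_A$ and $\nu$ on $Z_B$,*
$$\langle D_\rho\sqrt\mu,\sqrt\nu\rangle=\inf_{(R,\bar R)}\sqrt{\mu(R^*R)\,\nu(\bar R^*\bar R)}.\tag{1}$$
*It has the following properties.*

**(a)** *$D_\iota=1$, $\;D_{\rho\oplus\rho'}=D_\rho+D_{\rho'}$, $\;D_{\sigma\rho}=D_\sigma D_\rho$ and $D_{\bar\rho}=D_\rho^*$.*

**(b)** *Let $u\in Z_A$ and $v\in Z_B$ be positive. Then*
$$\begin{pmatrix}u&D_\rho^*\\ D_\rho&v\end{pmatrix}\ge0$$
*if and only if for every $\varepsilon>0$ there is a solution with $R^*R\le u+\varepsilon$ and $\bar R^*\bar R\le v+\varepsilon$. In setting* (W\*) *one can take $\varepsilon=0$. In particular*
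$$\inf_{(R,\bar R)}\|R\|\,\|\bar R\|=\|D_\rho\|,$$
*and the infimum is attained in setting* (W\*).

**(c)** *A solution with $\|R\|^2=\|\bar R\|^2=\delta>0$ has $\delta=\|D_\rho\|$ if and only if there are states $\mu,\nu$, not necessarily normal, with $\mu\circ\varphi=\nu\circ\psi$ and $\mu(R^*R)=\delta$.*

**(d)** *If $\rho\neq0$, then $\|D_\rho\|\in\{2\cos(\pi/n):n\ge3\}\cup[2,\infty)$.*

For simple units, $D_\rho$ is the Longo–Roberts dimension. For finite-dimensional centres it is the matrix dimension of [GL]. No separability assumption is made.

**Theorem B.** *In setting* (W\*) *there is a distinguished class of solutions, the balanced solutions defined in §5, with the following properties.*

**(a)** *Every dualizable $\rho$ has a balanced solution. For given $\bar\rho$ it is unique up to a unitary of $\operatorname{End}(\rho)$. The class is closed under direct sums, products, and the exchange $(R,\bar R)\mapsto(\bar R,R)$.*

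**(b)** *Balanced solutions determine canonical linear maps $\operatorname{Tr}:\operatorname{End}(\rho)\to B(H_A,H_B)$ with*
$$\operatorname{Tr}(1_\rho)=D_\rho,\qquad \operatorname{Tr}(ST)=\operatorname{Tr}(TS),\qquad \operatorname{Tr}(S\otimes T)=\operatorname{Tr}(S)\operatorname{Tr}(T),$$
*whenever both sides are defined. If $T\geq 0$ is nonzero, then $\operatorname{Tr}(T)$ is nonzero and maps the positive cone into the positive cone.*

For an inclusion of von Neumann algebras, write $[M:N]_0=\inf_E\|\operatorname{Ind}E\|$.

**Corollary C.** *Every finite-index inclusion $N\subset M$ of von Neumann algebras with separable preduals has a canonical dimension operator $D_{N\subset M}:L^2(Z(N))\to L^2(Z(M))$. These operators satisfy*
$$[M:N]_0=\|D_{N\subset M}\|^2,\qquad D_{N\subset L}=D_{M\subset L}D_{N\subset M}.$$
*In the Jones tower $N\subset M\subset M_1\subset\cdots$ one has $[M_k:N]_0=[M:N]_0^{k+1}$.*

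For inclusions, attainment of the minimum is due to Jolissaint, and we claim no novelty for the index formula when the centres are atomic (cf. [FI]).

Section 8 shows that several natural strengthenings are false. In particular, $\|D_\rho\|$ cannot be replaced by the $\ell^2$-norm of a matrix. A connected inclusion may also have no automorphism-invariant minimal expectation, or no expectation of scalar index.

**Sources of ideas.** Formula (1) is modelled on Alberti's formula for the transition probability [Al]. Part (b) of Theorem A is an analogue of the converse to Schur's test [Ga]. The proof of multiplicativity localizes the argument of [LR, Theorem 3.8]. For finite-dimensional centres, balanced solutions are the normalized duals of [BDH], while the "standard" solutions of [GL] are the minimal ones.

## 2. Standard facts

For $\rho:A\to B$ put $s(f)=1_\rho\otimes f$ for $f\in Z_A$, and $t(g)=g\otimes1_\rho$ for $g\in Z_B$. These are homomorphisms into the centre of $\operatorname{End}(\rho)$, and
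$$\varphi(Ts(f))=\varphi(T)f,\qquad\psi(t(g)T)=g\,\psi(T).$$
The following facts hold for arbitrary centres ([LR, §§2, 7], [Zi, §1]).

**(F1)** For invertible $Y\in\operatorname{End}(\rho)$, the *twist* $\big((1\otimes Y)R,\,(Y^{*-1}\otimes1)\bar R\big)$ is a solution. Its maps are $\varphi(Y^*\cdot Y)$ and $\psi(Y^{-1}\cdot Y^{*-1})$. Every solution with the same $\bar\rho$ is a twist.

Conjugates are unique up to unitary equivalence. Replacing $(R,\bar R)$ by $((X\otimes1)R,(1\otimes X)\bar R)$, with $X:\bar\rho\to\bar\rho'$ unitary, does not change $\varphi$ or $\psi$. Hence the pairs $(R'^*R',\bar R'^*\bar R')$ arising from all solutions are exactly
$$(\varphi(a),\psi(a^{-1})),\qquad a\in\operatorname{End}(\rho)\text{ positive and invertible}.$$

**(F2)** For $T\ge0$ we have $T\le t(\psi(1))\,s(\varphi(T))$ and $T\le s(\varphi(1))\,t(\psi(T))$. In particular $\varphi$ and $\psi$ are faithful.

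**(F3)** Subobjects of dualizable 1-arrows are dualizable. If isometries $W_i$ and $\bar W_i$ realize $\rho=\bigoplus\rho_i$ and $\bar\rho=\bigoplus\bar\rho_i$, the *direct sum* of solutions is
$$R=\sum(\bar W_i\otimes W_i)R_i,\qquad \bar R=\sum(W_i\otimes\bar W_i)\bar R_i .$$
It has $\varphi(T)=\sum\varphi^i(W_i^*TW_i)$, and likewise for $\psi$. The *product* of solutions for $\sigma$ and $\rho$ is the solution for $\sigma\rho$ given by
$$R=(1_{\bar\rho}\otimes R_\sigma\otimes1_\rho)R_\rho,\qquad \bar R=(1_\sigma\otimes\bar R_\rho\otimes1_{\bar\sigma})\bar R_\sigma .$$

**(F4)** The map $T\mapsto(1\otimes\bar R^*)(1\otimes T\otimes1)(R\otimes1)$ is a linear bijection $\operatorname{End}(\rho)\to\operatorname{End}(\bar\rho)$. By the conjugate equations it sends $s_\rho(f)$ to $t_{\bar\rho}(f)$, and $t_\rho(g)$ to $s_{\bar\rho}(g)$.

*In §§3–5 we work in setting* (W\*).

## 3. A finite decomposition

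There may be no irreducible 1-arrows, so we need a substitute. Call a dualizable $\rho$ *elementary* if $\operatorname{End}(\rho)=s(Z_A)=t(Z_B)$.

**Proposition 3.1.** *Every dualizable 1-arrow is a finite direct sum of elementary ones.*

*Proof.* Let $\mathcal E=\operatorname{End}(\rho)$. Then $P=s(Z_A)$ and $Q=t(Z_B)$ are von Neumann subalgebras of its centre. Call a projection $e\in\mathcal E$ elementary if $e\mathcal Ee=Pe=Qe$. We must write $1$ as a finite orthogonal sum of such projections.

Let $c_P(e)$ be the least projection of $P$ above $e$, and define $c_Q(e)$ similarly. Fix a solution and put $K=\|R\|^2\|\bar R\|^2$. By (F2), $e\le z:=\|\bar R\|^2s(\varphi(e))$. Since $z\in P$ is central, $c_P(e)\le\chi_{[1,\infty)}(z)\le z$. The same argument applies to $Q$. Thus, for orthogonal projections $e_1,\dots,e_n$,
$$\sum c_P(e_i)\le K,\qquad\sum c_Q(e_i)\le K.\tag{2}$$

*Step 1: every nonzero projection $e$ dominates a nonzero elementary one.* Choose orthogonal nonzero projections $e_1,\dots,e_n\le e$ with equal $P$-supports and with $n$ maximal. This is possible by (2).

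Suppose $e_1\mathcal Ee_1\ne Pe_1$. Then there is a projection $e'\le e_1$ outside $Pe_1$. The projection $p=c_P(e')c_P(e_1-e')$ is nonzero, since otherwise $e'=c_P(e')e_1$. But then
$$pe',\quad p(e_1-e'),\quad pe_2,\ \dots,\ pe_n$$
all have $P$-support $p$, contradicting maximality.

So $e_1\mathcal Ee_1=Pe_1$, and this property passes to subprojections. Repeating the argument under $e_1$ with $Q$ in place of $P$ completes Step 1.

*Step 2: finitely many suffice.* We imitate the greedy edge-colouring of a graph of bounded degree. Suppose $e_1,\dots,e_{k-1}$ have been defined. Under $1-e_1-\dots-e_{k-1}$, take a maximal family of nonzero elementary projections with pairwise orthogonal $P$-supports and pairwise orthogonal $Q$-supports. Let $e_k$ be its sum. Since these supports are central and orthogonal, $e_k$ is elementary.

Suppose $e_1+\dots+e_n\neq1$. By Step 1 there is a nonzero elementary $e$ under the complement. Maximality gives $e(1-c_P(e_k))(1-c_Q(e_k))=0$, so $e\le c_P(e_k)+c_Q(e_k)$ for every $k\le n$. Summing and using (2) gives $n\le2K$. Hence the process terminates. ∎

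## 4. Kernels and their operators

A *partial homeomorphism* $\gamma$ will mean a homeomorphism from a clopen subset of $\Omega_A$ onto a clopen subset of $\Omega_B$. Functions on clopen sets are extended by zero.

Such a $\gamma$ is the same as an isomorphism between direct summands of the von Neumann algebras $Z_A$ and $Z_B$. It therefore has a canonical implementing partial isometry $U_\gamma:H_A\to H_B$, with $U_\gamma\sqrt\mu=\sqrt{\gamma_*\mu}$. We have
$$U_{\gamma'}U_\gamma=U_{\gamma'\gamma},\qquad U_\gamma^*=U_{\gamma^{-1}},\qquad gU_\gamma=U_\gamma(g\circ\gamma).\tag{3}$$

For $f\in C(\operatorname{dom}\gamma)$, let $[\gamma,f]$ be the function on $\Omega_B\times\Omega_A$ equal to $f(x)$ at $(\gamma x,x)$ and zero elsewhere. Let $\mathcal K(A,B)$ be the linear span of these functions. Its elements are matrices with finitely many nonzero entries in each row and column. The matrix product is $[\gamma',f'][\gamma,f]=[\gamma'\gamma,(f'\circ\gamma)f]$.

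**Lemma 4.1.** *The rule $\pi[\gamma,f]=U_\gamma f$ defines linear maps $\pi:\mathcal K(A,B)\to B(H_A,H_B)$ that turn matrix products into operator products.*

*Proof.* Multiplicativity follows from (3) once $\pi$ is well defined. Suppose $\sum_i[\gamma_i,f_i]=0$. The finitely many sets
$$F_{ij}=\{x\in\operatorname{dom}\gamma_i\cap\operatorname{dom}\gamma_j:\gamma_ix=\gamma_jx\}$$
are closed, so the complement of their boundaries is open and dense. As $\Omega_A$ is totally disconnected, this complement is a union of clopen sets $V$, each contained in or disjoint from every $F_{ij}$.

Fix such a $V$. The $\gamma_i$ defined on $V$ fall into classes. Maps in the same class agree on $V$, and maps in different classes differ at every point of $V$. The sum of the $f_i$ over each class therefore vanishes on $V$, while $U_{\gamma_i}1_V$ depends only on the class. Hence $(\sum U_{\gamma_i}f_i)1_V=0$. The projections $1_V$ have supremum $1$, so $\sum U_{\gamma_i}f_i=0$. ∎

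## 5. Balanced solutions and the trace

Given a solution and $T\in\operatorname{End}(\rho)$, we seek kernels $\varphi_T,\psi_T\in\mathcal K(A,B)$ such that, for all $f\in Z_A$ and $g\in Z_B$,
$$\varphi(t(g)T)(x)=\sum_yg(y)\varphi_T(y,x),\qquad \psi(Ts(f))(y)=\sum_x\psi_T(y,x)f(x).\tag{4}$$
By Urysohn's lemma, such kernels are unique. Replacing $T$ by $t(g)Ts(f)$ multiplies both of them by $g(y)f(x)$.

**Definition.** A solution is *balanced* if $\varphi_T=\psi_T$ for all $T$.

### Existence

Let $\rho$ be elementary. Both $s$ and $t$ identify $\operatorname{End}(\rho)$ with a direct summand of a centre. So there is a partial homeomorphism $\gamma$, defined on the support of $s$, with $t(g)=s(g\circ\gamma)$.

By (F2), $s(\varphi(1))$ and $t(\psi(1))$ are invertible. After twisting by $\big(t(\psi(1))\,s(\varphi(1))^{-1}\big)^{1/4}$ they are equal, and we then call the solution *normalized*. For a normalized solution put $d=\varphi(1)$. This function is supported on $\operatorname{dom}\gamma$ and is at least $1$ there by (F2). Also $\psi(1)=d\circ\gamma^{-1}$. For $T=s(h)$, equations (4) hold with
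$$\varphi_T=\psi_T=[\gamma,hd].\tag{5}$$
Thus normalized solutions are balanced.

By (F3), the kernels of a direct sum are $\varphi_T=\sum_i\varphi^i_{W_i^*TW_i}$ and $\psi_T=\sum_i\psi^i_{W_i^*TW_i}$. So direct sums of balanced solutions are balanced. By Proposition 3.1, every dualizable $\rho$ has a balanced solution.

A twist by $Y$ has kernels $\varphi_{Y^*TY}$ and $\psi_{Y^{-1}TY^{*-1}}$. Hence the kernels (4) exist for *every* solution. All of them are supported in the union $\Gamma_\rho$ of the graphs of the finitely many $\gamma_i$ in a fixed elementary decomposition of $\rho$.

### Uniqueness and traciality

**Lemma 5.1.**

1. *If a solution and its twist by $Y$ are both balanced, then $Y$ is unitary.*
2. *The balanced solutions are exactly the direct sums of normalized solutions for elementary 1-arrows.*
3. *If $(R,\bar R)$ is balanced for $\rho$, then $(\bar R,R)$ is balanced for $\bar\rho$.*
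4. *All balanced solutions for $\rho$ have the same $\varphi$, and $\varphi$ is tracial.*

*Proof.* (1) We have $\varphi_{Y^*TY}=\psi_{Y^{-1}TY^{*-1}}=\varphi_{Y^{-1}TY^{*-1}}$. Sum over $y$, and put $T=YSY^*$ and $a=Y^*Y$. This gives $\varphi(aSa)=\varphi(S)$ for all $S$. Taking $S=1$ and $S=a^{-2}$ yields $\varphi(a^2)=\varphi(1)=\varphi(a^{-2})$. Thus $\varphi((a-a^{-1})^2)=0$, and $a=1$ by faithfulness.

(2) By (1) and (F1), a balanced solution is the twist of such a direct sum by a unitary $Y$. This twist is the direct sum formed with the isometries $YW_i$.

(3) By (F4), the conjugate of an elementary 1-arrow is elementary, and exchanging $R$ and $\bar R$ preserves normalization. Now apply (2).

(4) Take two balanced solutions. We may assume they have the same $\bar\rho$. By (3), and (1) applied to $\bar\rho$, there is a unitary $X\in\operatorname{End}(\bar\rho)$ with $R'=(X\otimes1)R$. Hence $\varphi'=\varphi$. The twist of a balanced solution by any unitary $Y$ is balanced, so $\varphi(Y^*\cdot Y)=\varphi$. ∎

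### Products

**Proposition 5.2.** *The product of balanced solutions for $\rho:A\to B$ and $\sigma:B\to C$ is balanced.*

*Proof.* For $T\in\operatorname{End}(\sigma\rho)$ define
$$\Phi(T)=(R_\sigma^*\otimes1_\rho)(1_{\bar\sigma}\otimes T)(R_\sigma\otimes1_\rho)\in\operatorname{End}(\rho),$$
$$\Psi(T)=(1_\sigma\otimes\bar R_\rho^*)(T\otimes1_{\bar\rho})(1_\sigma\otimes\bar R_\rho)\in\operatorname{End}(\sigma).$$
The product solution has $\varphi^{\sigma\rho}=\varphi^\rho\circ\Phi$ and $\psi^{\sigma\rho}=\psi^\sigma\circ\Psi$. By the interchange law,
$$\psi^\rho(\Phi(T))=(R_\sigma^*\otimes\bar R_\rho^*)(1_{\bar\sigma}\otimes T\otimes1_{\bar\rho})(R_\sigma\otimes\bar R_\rho)=\varphi^\sigma(\Psi(T)).\tag{6}$$

Fix $T$, $x\in\Omega_A$ and $z\in\Omega_C$. Let $F$ be the finite set of $y\in\Omega_B$ with $(y,x)\in\Gamma_\rho$ or $(z,y)\in\Gamma_\sigma$. Choose two functions, each subject to finitely many conditions:

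* $f\in Z_A$ has $f(x)=1$. It vanishes at every $x'\ne x$ such that $(z,x')\in\Gamma_{\sigma\rho}$, or $(y,x')\in\Gamma_\rho$ for some $y\in F$.
* $h\in Z_C$ has $h(z)=1$. It vanishes at every $z'\ne z$ such that $(z',x)\in\Gamma_{\sigma\rho}$, or $(z',y)\in\Gamma_\sigma$ for some $y\in F$.

Put $T'=h\otimes T\otimes f$ and $S=\Phi(T')=\Phi(h\otimes T)\,s_\rho(f)$. Then
$$\varphi^{\sigma\rho}_T(z,x)=\varphi^{\sigma\rho}(T')(x)=\sum_{y\in F}\varphi^\rho_S(y,x)=\sum_{y\in F}\psi^\rho_S(y,x)=\sum_{y\in F}\psi^\rho(\Phi(T'))(y).$$
The first equality uses the choice of $h$. The third uses that the solution for $\rho$ is balanced. The fourth uses the choice of $f$, which gives $\psi^\rho_S(y,x')=0$ for $y\in F$ and $x'\neq x$.

Symmetrically, with $S'=\Psi(T')=t_\sigma(h)\Psi(T\otimes f)$,
$$\psi^{\sigma\rho}_T(z,x)=\psi^{\sigma\rho}(T')(z)=\sum_{y\in F}\psi^\sigma_{S'}(z,y)=\sum_{y\in F}\varphi^\sigma_{S'}(z,y)=\sum_{y\in F}\varphi^\sigma(\Psi(T'))(y).$$
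The two right-hand sides agree by (6). ∎

This completes the proof of Theorem B(a).

### The trace

Using any balanced solution, define
$$\operatorname{Tr}(T)=\pi(\varphi_T),\qquad D_\rho=\operatorname{Tr}(1_\rho).$$
By Lemma 5.1(4), $\operatorname{Tr}$ is independent of the choice and is tracial on $\operatorname{End}(\rho)$. By (F3) it is additive over direct sums. Traciality on $\operatorname{End}(\rho\oplus\rho')$ then gives $\operatorname{Tr}(ST)=\operatorname{Tr}(TS)$ for $S\in(\rho,\rho')$ and $T\in(\rho',\rho)$.

For $S\in\operatorname{End}(\sigma)$, $T\in\operatorname{End}(\rho)$ and $h\in Z_C$, the product solution satisfies
$$\varphi^{\sigma\rho}\big(t(h)(S\otimes T)\big)=\varphi^\rho\big(t_\rho(\varphi^\sigma(t_\sigma(h)S))\,T\big).$$
By (4), this says that $\varphi^{\sigma\rho}_{S\otimes T}$ is the matrix product $\varphi^\sigma_S\varphi^\rho_T$. Proposition 5.2 and Lemma 4.1 now give $\operatorname{Tr}(S\otimes T)=\operatorname{Tr}(S)\operatorname{Tr}(T)$.

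In an elementary decomposition, write $W_i^*TW_i=s(h_i)$ with $h_i\in C(\operatorname{dom}\gamma_i)$. By (5),
$$\operatorname{Tr}(T)=\sum_iU_{\gamma_i}h_id_i,\qquad D_\rho=\sum_iU_{\gamma_i}d_i.\tag{7}$$
If $T\ge0$ is nonzero, all $h_i$ are positive and some $h_i$ is nonzero. This gives the positivity assertion in Theorem B(b).

Finally, by (F4) the data of $\bar\rho_i$ are $\gamma_i^{-1}$ and $d_i\circ\gamma_i^{-1}$. So (3) and (7) give $D_{\bar\rho}=D_\rho^*$. Clearly $D_\iota=1$.

Theorem B(b), and Theorem A(a) in setting (W\*), will follow once we show that this $D_\rho$ satisfies (1).

## 6. Proof of Theorem A

Rescaling $(R,\bar R)$ to $(cR,c^{-1}\bar R)$ and using (F1), we see that (1) is equivalent to
$$2\langle D_\rho\sqrt\mu,\sqrt\nu\rangle=\inf_a\big[\mu(\varphi(a))+\nu(\psi(a^{-1}))\big].\tag{8}$$
Here $a$ runs over the positive invertible elements of $\operatorname{End}(\rho)$, and $\varphi,\psi$ come from any fixed solution. Uniqueness of $D_\rho$ is clear, because the vectors $\sqrt\mu$ and $\sqrt\nu$ span $H_A$ and $H_B$.

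### Formula (1) in setting (W\*)

For nonnegative $\xi,\eta\in L^2(X,m)$,
$$\inf_h\int(h\xi^2+h^{-1}\eta^2)\,dm=2\int\xi\eta\,dm,\tag{9}$$
where $h$ runs over the positive invertible elements of $L^\infty$. The inequality $\ge$ holds pointwise. For equality, truncate $\eta/\xi$ to $[1/n,n]$, with $0/0=1$. The integrands then decrease to $2\xi\eta$.

If $\rho$ is elementary with a normalized solution, apply (9) on $\operatorname{dom}\gamma$ with $\xi=d^{1/2}\sqrt\mu$ and $\eta=d^{1/2}U_\gamma^*\sqrt\nu$. This is exactly (8).

In general, use a direct sum of normalized solutions, and put $a_i=W_i^*aW_i$. Since $W_i^*a^{-1}W_i\ge a_i^{-1}$,
$$\mu(\varphi(a))+\nu(\psi(a^{-1}))\ge\sum_i\big[\mu(\varphi^i(a_i))+\nu(\psi^i(a_i^{-1}))\big].$$
Equality holds when $a$ is block diagonal. So (8) follows from the elementary case and (7).

### Formula (1) and part (a) in setting (C\*)

Let $\mathcal T^{**}$ have the same objects and 1-arrows as $\mathcal T$. Its space of 2-arrows $(\rho,\rho')^{**}$ is the corresponding corner of $\operatorname{End}(\rho\oplus\rho')^{**}$.

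The $*$-functors $1_\sigma\otimes-$ and $-\otimes1_\rho$ extend to normal $*$-functors. The identity $(S\otimes1)(1\otimes T)=(1\otimes T)(S\otimes1)$ extends by weak\* continuity, one variable at a time, and defines $S\otimes T$. The associativity and unit identities extend in the same way. Thus $\mathcal T^{**}$ is a 2-W\*-category with centres $Z_A^{**}$. Complete it under subobjects and define $D_\rho$ there. Then (a) holds.

Fix a solution in $\mathcal T$. Formula (8) holds with $a$ ranging over $\operatorname{End}(\rho)^{**}$. Write $a=e^b$ with $b$ self-adjoint. By Kaplansky's density theorem, $b$ is a strong limit of a bounded net of self-adjoint $b_\lambda\in\operatorname{End}(\rho)$. Then $e^{\pm b_\lambda}\to a^{\pm1}$ strongly and boundedly. So the infimum over $\operatorname{End}(\rho)$ is the same, which proves (1).

### Part (b)

Fix a solution and set
$$\mathcal C=\{(u,v)\in(Z_A\oplus Z_B)_{\rm sa}:\ \varphi(a)\le u,\ \psi(a^{-1})\le v\text{ for some positive invertible }a\}.$$
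This set is convex, since $a\mapsto a^{-1}$ is operator convex. It is also upward closed, so a hermitian functional bounded below on $\mathcal C$ is positive.

By (8) and the Hahn–Banach theorem, $(u,v)$ lies in the closure of $\mathcal C$ if and only if
$$\mu(u)+\nu(v)\ge2\langle D_\rho\sqrt\mu,\sqrt\nu\rangle\quad\text{for all functionals }\mu,\nu.\tag{10}$$
The closure is the norm closure in setting (C\*) and the weak\* closure in setting (W\*).

By (7), $|\langle D_\rho\xi,\eta\rangle|\le\langle D_\rho|\xi|,|\eta|\rangle$. So (10) is equivalent to positivity of the block matrix in (b). Membership in the norm closure of $\mathcal C$ is the $\varepsilon$-statement. This settles setting (C\*).

In setting (W\*) we show that $\mathcal C$ is weak\* closed. By the Krein–Šmulian theorem it suffices to consider a bounded net $(u_\lambda,v_\lambda)\in\mathcal C$ with limit $(u,v)$. By (F2), the corresponding $a_\lambda$ and $a_\lambda^{-1}$ are uniformly bounded. Along a subnet they converge weak\* to positive invertible elements $a$ and $b$. The inequalities $\left(\begin{smallmatrix}a_\lambda&1\\1&a_\lambda^{-1}\end{smallmatrix}\right)\ge0$ pass to the limit and give $b\ge a^{-1}$. By normality, $\varphi(a)\le u$ and $\psi(a^{-1})\le\psi(b)\le v$. So $(u,v)\in\mathcal C$.

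For scalars $u=v=\delta$, the block matrix is positive exactly when $\delta\ge\|D_\rho\|$. Every solution can be rescaled so that $\|R\|=\|\bar R\|$, and the norm formula follows.

### Part (c)

Suppose such states exist, and put $\omega=\mu\circ\varphi=\nu\circ\psi$. The Cauchy–Schwarz inequality gives
$$\|\varphi(a)\|\,\|\psi(a^{-1})\|\ge\omega(a)\,\omega(a^{-1})\ge\omega(1)^2=\delta^2 .$$
Hence $\delta=\|D_\rho\|$ by (F1) and (b).

Conversely, suppose $\delta=\|D_\rho\|$. Then $\mathcal C$ is disjoint from the open convex set of pairs $(u,v)$ whose spectra lie in $(-\infty,\delta)$. Separation gives a nonzero pair of positive functionals $(\mu,\nu)$ with
$$\mu(\varphi(a))+\nu(\psi(a^{-1}))\ge\delta\,(\mu(1)+\nu(1))\quad\text{for all }a.$$
Since $\varphi(1)\le\delta$ and $\psi(1)\le\delta$, equality holds at $a=1$. Moreover $\mu(\varphi(1))=\delta\mu(1)$ and $\nu(\psi(1))=\delta\nu(1)$.

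Differentiating along $a=e^{rT}$ at $r=0$, for self-adjoint $T$, gives $\mu\circ\varphi=\nu\circ\psi$. In particular $\mu(1)=\nu(1)>0$, so we can normalize both to states.

### Part (d)

Put $\delta=\|D_\rho\|$. Passing to the bidual if necessary, choose a solution with $\|R\|^2=\|\bar R\|^2=\delta$, and states $\mu,\nu$ as in (c). Passing to the bidual once more, we may assume that $\mu,\nu$ are normal, with supports $p,q$.

Then $R^*Rp=\delta p$ and $\bar R^*\bar Rq=\delta q$. Since $\varphi$ and $\psi$ are faithful, the support of $\mu\circ\varphi=\nu\circ\psi$ is $s(p)=t(q)$. By (F4), also $t_{\bar\rho}(p)=s_{\bar\rho}(q)$.

Consider the projections $e=\delta^{-1}RpR^*$ and $\bar e=\delta^{-1}\bar Rq\bar R^*$. The partial isometries
$$V=\delta^{-1/2}(1_\rho\otimes Rp),\qquad\bar V=\delta^{-1/2}(\bar Rq\otimes1_\rho)$$
have the same initial projection $s(p)$. Their ranges are $1\otimes e$ and $\bar e\otimes1$, and $\bar V^*V=\delta^{-1}s(p)$. The same holds with $\rho$ and $\bar\rho$ exchanged.

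In the inductive limit of the algebras $\operatorname{End}((\bar\rho\rho)^n)$ under $T\mapsto T\otimes1_{\bar\rho\rho}$, put
$$e_1=e,\qquad e_2=1_{\bar\rho}\otimes\bar e\otimes1_\rho,\qquad e_3=1_{\bar\rho\rho}\otimes e,\ \dots$$
These projections satisfy $e_ie_{i\pm1}e_i=\delta^{-2}e_i$, and $e_ie_j=e_je_i$ for $|i-j|\ge2$.

They are nonzero. Indeed, $e\otimes1_{(\bar\rho\rho)^n}$ is equivalent to $p\otimes1_{(\bar\rho\rho)^n}$. The latter is $p\ne0$ for $n=0$, and dominates $e\otimes1_{(\bar\rho\rho)^{n-1}}$ for $n\ge1$. So $e_1\ne0$ by induction, and the relations give $e_i\neq0$ for all $i$.

By Wenzl's theorem [We], an infinite sequence of nonzero Hilbert space projections with these relations exists only if $\delta\ge2$ or $\delta=2\cos(\pi/n)$ for some $n\ge3$. ∎

**Remark 6.1 (the pointwise matrix).** In setting (C\*), the point masses give an orthonormal family $\sqrt{\delta_x}$ spanning $\ell^2(\Omega_A)\subset H_A$. Each $U_{\gamma_i}$ in (7), and its adjoint, sends such a vector to another one or to zero. Hence the compression of $D_\rho$,
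$$d_\rho(y,x)=\inf_{(R,\bar R)}\sqrt{(R^*R)(x)\,(\bar R^*\bar R)(y)},$$
has finite rows and columns and is itself additive and multiplicative. For finite-dimensional centres it is all of $D_\rho$. In that case, (7) applied to a decomposition into irreducibles identifies it with the matrix dimension of [GL].

## 7. Proof of Corollary C

Tensoring with $B(\ell^2)$ changes neither the centres nor the expectations and their indices [G2, §5]. So assume the algebras are properly infinite. We work in the 2-W\*-category of von Neumann algebras, normal morphisms and intertwiners, completed under direct sums and subobjects. Let $j:N\to M$ be the inclusion.

We use the following theorem of Giorgetti [G2, §6], due to Longo for factors. The inclusion has finite index if and only if $j$ is dualizable. The finite-index expectations are exactly the maps $m\mapsto R^*\bar j(m)R$ for solutions with $R^*R=1$, and the index of such an expectation is $\bar R^*\bar R$.

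For an arbitrary solution, $R^*R$ is invertible by (F2), because $s$ is injective. Twisting by $s(R^*R)^{-1/2}$ gives an expectation of index $\psi(s(R^*R))\le\|R\|^2\|\bar R\|^2$. Hence
$$[M:N]_0=\inf\|R\|^2\|\bar R\|^2=\|D_j\|^2 .$$
Put $D_{N\subset M}=D_j$. Multiplicativity is Theorem A(a).

The canonical endomorphism shifts the Jones tower by two steps [G2, §5]. It therefore identifies $N\subset M_k$ with the inclusion given by the alternating word $\cdots j\bar jj$ of length $k+1$. The corresponding alternating product of $D_j$ and $D_j^*$ has norm $\|D_j\|^{k+1}$. ∎

## 8. What cannot be extended

We use the classical fact that the adjacency operator of the 3-regular tree has norm $2\sqrt2$.

**Example 8.1 (the $\ell^2$-norm of the matrix is not the dimension).** Let $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$ act by translation on its profinite completion $\Omega$. The action is free and preserves Haar measure $m$. In the tensor C\*-category of endomorphisms of $C(\Omega)$, completed under direct sums, let $\rho$ be the sum of the three generating automorphisms.

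The matrix $d_\rho$ is the adjacency matrix of a disjoint union of 3-regular trees, so it has norm $2\sqrt2$. But $D_\rho$ is a sum of three unitaries fixing $\sqrt m$. Therefore $\inf\|R\|\|\bar R\|=3$.

**Example 8.2 (Theorem B needs the W\*-setting).** Let $0<q<1$. Take as 1-arrows the finite-dimensional unitary representations of $SU_q(2)$. Take as 2-arrows the continuous operator-valued functions on $[0,1]$ whose value at $0$ is an intertwiner. The centre is $C[0,1]$.

For the fundamental representation, $d_\rho$ is diagonal. We have $d_\rho(0,0)=q+q^{-1}$ by [LR, §3], while $d_\rho(x,x)=2$ for $x>0$. By (7), a solution that is balanced in the bidual has $(R^*R)(x)=\sum_yd_\rho(y,x)$. This function is discontinuous, so no such solution lies in the original category.

### A family of inclusions

Let $G_1,G_2$ be finite groups. Let $G_1*G_2$ act essentially freely on a standard $\sigma$-finite measure space $X$, preserving the measure. Let $\theta$ be an irreducible endomorphism, of finite dimension $c>1$, of an infinite factor $F$ with separable predual. An index-2 subfactor of the hyperfinite II$_\infty$ factor provides one.

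Fix a measurable set $X_1\subset X$. Put $\theta_\omega=\theta$ and $d(\omega)=c$ for $\omega\in X_1$. Put $\theta_\omega=\mathrm{id}$ and $d(\omega)=1$ otherwise. Define
$$N=L^\infty(X)^{G_1}\bar\otimes F,\qquad M=(L^\infty(X)\rtimes G_2)\bar\otimes F,$$
and embed $N$ into $L^\infty(X,F)\subset M$ by $j(n)(\omega)=\theta_\omega(n(\omega))$. Freeness of the action and irreducibility of $\theta$ give
$$Z(N)=L^\infty(X)^{G_1},\qquad Z(M)=L^\infty(X)^{G_2},\qquad j(N)'\cap M=L^\infty(X).$$

Partition $X$ into finitely many sets $S$ on which $\theta_\omega$ is constant, each meeting every $G_1$-orbit and every $G_2$-orbit at most once. The projection $1_S$ is elementary. Its reduced inclusion is $L^\infty(S)\bar\otimes\theta_\omega(F)\subset L^\infty(S)\bar\otimes F$, whose dimension function is $d|_S$. Hence $j$ is dualizable, and its balanced solution has
$$\varphi(w)=\sum_{g\in G_1}(dw)\circ g,\qquad\psi(w)=\sum_{g\in G_2}(dw)\circ g .$$

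By (F1) and §7, finite-index expectations correspond to positive invertible $w\in L^\infty(X)$ with $\varphi(w)=1$. The expectation restricts to $\varphi(w\,\cdot)$ on $L^\infty(X)$ and has index $\psi(1/w)$.

Recall that an inclusion is *connected* if $Z(N)\cap Z(M)=\mathbb C$. A connected finite-index inclusion with finite-dimensional centres has a unique minimal expectation, and its index is scalar [Ha, Te].

**Proposition 8.3.** *There is a connected inclusion with atomic centres and minimal index $8$ whose only automorphism-invariant finite-index expectation has index $9$.*

*Proof.* Take $G_1=G_2=\mathbb Z_3$, let $X=G_1*G_2$ with the left translation action, and let $X_1=\emptyset$. Then $D_j$ is the bipartite adjacency matrix of the 3-regular tree, so $[M:N]_0=8$.

Right translations induce automorphisms of $M$ that preserve $N$ and act transitively on $X$. An expectation commuting with them has constant $w$, so $w=1/3$ and the index is $9$. This expectation is obtained by normalizing the balanced solution, so it is invariant under all automorphisms of the inclusion. ∎

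Thus [G1, Problem 4.1], which asks for a canonical minimal expectation for atomic centres, has a negative answer if "canonical" includes invariance under automorphisms.

**Proposition 8.4.** *There is a connected finite-index inclusion for which no finite-index expectation has scalar index.*

*Proof.* Let $G_1=\langle\alpha\rangle$ and $G_2=\langle\beta\rangle$ have order two. Let $X=\{0,1\}^{G_1*G_2}$ with the Bernoulli action, and let $X_1=\{\omega:\omega(1)=1\}$. The transformation $\beta\alpha$ is ergodic, so the inclusion is connected.

Suppose an expectation has scalar index $\delta^2$. After rescaling $w$, we have almost everywhere
$$d(\omega)w(\omega)+d(\alpha\omega)w(\alpha\omega)=\delta=\frac{d(\omega)}{w(\omega)}+\frac{d(\beta\omega)}{w(\beta\omega)}.\tag{11}$$

We first show that $\kappa:=\delta/c\ge2$. Let $\omega_0=\omega$, $\omega_1=\alpha\omega$, $\omega_2=\beta\alpha\omega$, and so on. Put $r_n=w(\omega_n)^{(-1)^n}$. For every $L$, with positive probability all of $\omega_0,\dots,\omega_L$ lie in $X_1$. In that event (11) reads $r_n+r_{n+1}^{-1}=\kappa$ for $n<L$, so
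$$r_{n+1}-r_n=r_{n+1}+r_{n+1}^{-1}-\kappa\ge2-\kappa .$$
The $r_n$ are positive and uniformly bounded, and $L$ is arbitrary. Hence $\kappa\ge2$.

Since $d\le c$, equation (11) now gives
$$w(\omega)+w(\alpha\omega)\ge2,\qquad w(\omega)^{-1}+w(\beta\omega)^{-1}\ge2 .$$
Put $S_-=\{w<1\}$ and $S_+=\{w>1\}$. Up to null sets, $\alpha S_-\subset S_+$ and $\beta S_+\subset S_-$. These disjoint sets therefore have equal measure, which is at most $1/2$, and $S_-$ is $\beta\alpha$-invariant. By ergodicity both are null, so $w=1$.

Then (11) says that $d(\omega)+d(\alpha\omega)$ is almost everywhere constant, which is false. ∎
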